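\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{equation}\textbf{\theequation\quad #1.}\ }

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
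\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Cet}{C_{\text{\rm\'et}}}
\newcommand{\sm}{\wedge}

\begin{document}

\title{The sphere spectrum and stable homotopy of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct the stable homotopy theory of finite $p$--complete spectra from commutative algebra. Spectra of augmented simplicial commutative $B$--algebras are the modules over a ring spectrum $DB$. We study the endofunctors of these module categories which are natural in $B$. Over an algebraically closed field of characteristic $p$, those with adjoints are exactly the smash products with finite $p$--complete spectra. In particular, the natural endomorphisms of the identity functor form the $p$--complete sphere spectrum. We compute this center over every ground ring in terms of \'etale stable cohomotopy, and we show that it splits off the topological Hochschild cohomology of $DB$.
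\end{abstract}

\maketitle

\section{Introduction}

This paper describes a way in which the sphere spectrum arises from commutative algebra. We show that the finite $p$--complete spectra, with all their maps and higher homotopies, are the natural operations with adjoints on the stable homotopy theory of commutative algebras in characteristic $p$.

For a commutative ring $B$, the spectra of augmented simplicial commutative $B$--algebras are the modules over a ring spectrum $DB$. It was introduced by Schwede \cite{Sch01,Sch04}, and it is called $B^+$ in \cite[\S25.3.3]{SAG}. In many respects $DB$ looks algebraic. Every $DB$--module is a product of Eilenberg--MacLane spectra. Every 1--dimensional commutative formal group law over $B$ gives a ring map $H\mZ\to DB$, and the main theorem of \cite{Sch04} classifies all such maps in this way. Nevertheless, Schwede deduced from his classification that $DB$ is not equivalent to a differential graded ring unless $B$ is a $\mQ$--algebra \cite[Cor.~13.2]{Sch04}. So the ground ring of the stable homotopy theory of commutative rings is not $\mZ$. Our aim is to find out what it is.

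The universal ground ring of a stable homotopy theory is its center, the ring spectrum of endomorphisms of the identity functor. Since $DB$ is a functor of $B$, we consider all $B$ at once. An \emph{operation} over a commutative ring $K$ is a family of colimit preserving endofunctors of the categories $\Mod(DB)$, for all commutative $K$--algebras $B$, which commutes coherently with base change. Operations form a stable $\infty$--category $\Op(K)$, monoidal under composition; see \ref{operations}. We write $\fZ(K)$ for the endomorphism spectrum of the identity operation. Smashing with a spectrum is an operation, and our main result, Theorem \ref{main}, gives a converse.

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $p$. Sending $X$ to the operation $X\sm-$ is a monoidal equivalence from the $\infty$--category of finite $p$--complete spectra to the $\infty$--category of those operations over $k$ which have a left and a right adjoint in $\Op(k)$. In particular, $\fZ(k)$ is the $p$--complete sphere spectrum $\mS_p$.
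\end{theorem*}

So the $p$--primary stable homotopy groups of spheres are precisely the natural endomorphisms of spectra of commutative $k$--algebras. Over a general ground ring the center is a form of \'etale stable cohomotopy. In Theorem \ref{center} we prove

\begin{theorem*}
For every commutative ring $K$ there is a homotopy cartesian square
\[\xymatrix{\fZ(K)\ar[r]\ar[d] & \prod_p \Cet(K/p;\mS_p)\ar[d]\\ K\ar[r] & \prod_p K^\wedge_p\ .}\]
For example, $\fZ(\mZ)\simeq \mS\vee\Sigma^{-1}\prod_p\mS_p$.
\end{theorem*}

None of this information is lost if we fix a single ring $B$. The center of $\Mod(DB)$ is the topological Hochschild cohomology $\THH^*(DB)$, and Theorem \ref{splitting} says

\begin{theorem*}
For every commutative ring $B$ the map $\fZ(B)\to\THH^*(DB)$ has a retraction in the category of spectra.
\end{theorem*}

Suppose that $p$ is not invertible in $B$. It follows that $DB$ can only be an algebra over a commutative ring spectrum whose $p$--completion contains $\mS_p$ as a retract (Corollary \ref{no algebra}). This excludes $H\mZ$, as in Schwede's result, but also $MU$, $ko$, $\mathit{tmf}$ and every Postnikov section of the sphere.

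These theorems should be compared with the unstable situation. Dwyer and Szymik \cite{DS} showed that the derived center of the category of simplicial commutative $\mF_p$--algebras is homotopically discrete and generated by the Frobenius; see also \cite[Ex.~5.25]{AHKN}. So the higher homotopy groups are created by stabilization.

They should also be compared with the algebraic models for $p$--adic homotopy theory of K\v r\'\i\v z \cite{Kriz}, Goerss \cite{Goerss}, Mandell \cite{Man01} and To\"en \cite{Toen}, with the integral versions \cite{Man06,Antieau}, and with the unipotent spectra of Mondal, Moulinos and Yang \cite{MMY}. Those models use cochains or coalgebras, and the prime field is cut out by the Artin--Schreier equation. That mechanism is not available for a simplicial commutative ring, whose Frobenius is zero on all higher homotopy groups. The main point of this paper is that it reappears on the level of operations: a natural transformation defined on highly connected algebras can be continued to highly coconnected ones, and then evaluated on the cochains of spheres. Once this is done, the calculation in Section \ref{AS} is a stable form of the arguments in the papers just cited.

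\medskip\noindent
\textbf{Prerequisites.} We use the language of $\infty$--categories \cite{HA}, derived commutative rings \cite{BM,Raksit} and strict polynomial functors \cite{FS,Krause}. We also use the finiteness of the global dimension of Schur algebras \cite{AB} and, in Section \ref{split} only, Theorem 12.1 of \cite{Sch04}.

Rings are identified with their Eilenberg--MacLane spectra, tensor products are derived, gradings are homological, and $\hom$ denotes a mapping spectrum. The symbol $K/p$ means the ordinary quotient ring. A \emph{finite $p$--complete spectrum} is an object of the thick subcategory generated by $\mS_p$ in $p$--complete spectra. A spectrum is \emph{$p$--finite} if the sum of its homotopy groups is a finite $p$--group.

\bigskip\noindent
{\large\bf Outline of the paper}

\medskip\noindent
\textbf{Section \ref{review}.} We recall $D$ as the linearization of the free commutative algebra monad. The dual linearization is a second ring spectrum $E$, which acts on cochain algebras and maps to $D$.

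\medskip\noindent
\textbf{Section \ref{functors}.} Naturality in the ring turns bimodules into strict polynomial functors. We use this to show that the map $E\to D$ induces equivalences on certain mapping spectra.

\medskip\noindent
\textbf{Section \ref{comparison}.} We associate an $E$--module to every operation generated in weight one, and we show that this preserves mapping spectra.

\medskip\noindent
\textbf{Section \ref{AS}.} We compute the center by Artin--Schreier theory.

\medskip\noindent
\textbf{Section \ref{adjoints}.} We classify the operations with adjoints.

\medskip\noindent
\textbf{Section \ref{split}.} We construct the retraction from $\THH^*(DB)$.

\medskip\noindent
\textbf{Section \ref{perspectives}.} We give the application to algebra structures on $DB$ and mention two open questions.

\section{The ring spectra $DB$ and $EB$}\label{review}

\para{Derived commutative algebras}
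For a commutative ring $A$ let $T_A=\bigoplus_{n\geq1}\mathrm{LSym}^n_A$ be the monad on $\Mod(A)$ whose algebras are the non-unital, or equivalently the augmented, derived commutative $A$--algebras \cite[\S4]{Raksit}, \cite[\S3]{BM}. It preserves sifted colimits and commutes with extension of scalars. On a finite complex of free modules in non-negative or in non-positive degrees, it is computed by applying the symmetric powers $S^n$ dimensionwise to the associated simplicial or cosimplicial module. Simplicial and cosimplicial commutative algebras both give $T_A$--algebras.

\para{Natural bimodules}
Let $\cI$ be a category of commutative rings, and let $\cO\colon\cI\to\Sp$ be the tautological functor. A \emph{natural endofunctor} is a family of reduced endofunctors of the categories $\Mod(A)$, for $A\in\cI$, which preserve filtered colimits and commute coherently with extension of scalars. These form a monoidal $\infty$--category under composition, in which $T$ is an algebra.

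The natural endofunctors which preserve all colimits form a full monoidal subcategory $\cL$. By Morita theory its objects are the $\cO$--bimodules $X$ in $\Fun(\cI,\Sp)$ for which the maps $A'\otimes_AX(A)\to X(A')$ are equivalences. We call them \emph{natural bimodules}. Their composition is $\otimes_\cO$, which we abbreviate to $\otimes$.

\para{The two linearizations}\label{range}
For a reduced functor $G$ we set
\[ P_1G=\colim_m\,\Omega^mG\Sigma^m \qquad\text{and}\qquad P^1G=\lim_m\,\Sigma^mG\Omega^m . \]
The second formula is used on perfect modules, and extended by filtered colimits. The first is the Dold--Puppe stabilization, and the second is the dual derivative \cite{McC}.

We recall the stable range \cite{DP}. Let $R$ be $\mZ$ or a field, and let $G$ be a reduced functor from finitely generated free $R$--modules to free $R$--modules, extended to complexes by the Dold--Kan correspondence and filtered colimits. The complexes $G(\Sigma V)$ and $G(\Omega V)$ have the cross effect $\cro_jG(V,\dots,V)$ in degree $j$ and $-j$ respectively, for $j\geq1$. So the Eilenberg--Zilber theorem gives the following for $m\geq0$ and a complex $W$ of free modules.
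\begin{itemize}
\item If $W$ lies in degrees $\geq m$, then the fibre of $G(W)\to P_1G(W)$ lies in degrees $\geq 2m$.
\item If $W$ lies in degrees $\leq -m$, then the cofibre of $P^1G(W)\to G(W)$ lies in degrees $\leq -2m$.
\end{itemize}
These bounds do not depend on $G$.

\begin{construction}
Let $\cI$ be the category of all commutative rings. We construct maps of algebras
\[ E\ \longrightarrow\ T\ \longrightarrow\ D \]
in natural endofunctors, with $E$ and $D$ in $\cL$.

The functor $P_1$ is left adjoint to the inclusion of $\cL$. It is compatible with composition by the chain rule \cite[\S6.2.1]{HA}. So $D=P_1T$ is an algebra under $T$. It is the monad of the stabilized free-forgetful adjunction. Hence $DA$ is the endomorphism ring spectrum of the suspension spectrum of $A[x]$, which is Schwede's ring spectrum \cite[Thm.~3.2]{Sch04}, \cite[7.9]{Sch01}.

We set $E=P^1T$. On perfect modules this functor is exact, since $\Sigma E\Omega\simeq E$. By \ref{range}, the tower which defines $E\mZ$ is eventually constant in each degree. As every ring has Tor-dimension at most one over $\mZ$, the limit commutes with extension of scalars. So $E$ is a natural bimodule. For $X\in\cL$ we have
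\[ \hom(X,\Sigma^mT\Omega^m)\simeq\hom(\Omega^mX\Sigma^m,T)\simeq\hom(X,T). \]
Thus $E\to T$ is the universal map from a natural bimodule to $T$. Since $\cL$ is a full monoidal subcategory, $E$ is an algebra and $E\to T$ is a map of algebras.
\end{construction}

Every $T_A$--algebra, for example $A$ itself, is a left $EA$--module. For a ring map $A\to A'$ and an $EA$--module $N$ we have
\begin{equation}\label{base change}
EA'\otimes_{EA}N\ \simeq\ A'\otimes_AN .
\end{equation}
If $R$ is $\mZ$ or a field, then $DR$ lies in degrees $\geq 0$ and $ER$ lies in degrees $\leq 0$.

\begin{lemma}\label{chain rule}
For $s\geq0$ the maps $E^{\otimes s}\to T^{\circ s}\to D^{\otimes s}$ identify the outer terms with $P^1(T^{\circ s})$ and $P_1(T^{\circ s})$.
\end{lemma}
\begin{proof}
The claim for $P_1$ is the chain rule. For $P^1$ it suffices to show that the cofibre of $E^{\otimes s}\to T^{\circ s}$, evaluated on $\Omega^m\mZ$, lies in degrees $\leq -2m+s$. The module $W=T^{\circ(s-1)}(\Omega^m\mZ)$ is a complex of free modules in degrees $\leq-m$, and our map is the composite
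\[ E\big(E^{\otimes(s-1)}(\Omega^m\mZ)\big)\ \longrightarrow\ E(W)\ \longrightarrow\ T(W). \]
Tensoring with $E\mZ$ over $\mZ$ raises an upper bound on degrees by at most one. So the estimate holds for the first map by induction, and for the second by \ref{range}.
\end{proof}

\para{Operations}\label{operations}
Let $\Poly_K$ be the category of finitely generated polynomial algebras over a commutative ring $K$. We define $\Op(K)$ as the $\infty$--category of $D$--bimodules in natural bimodules on $\Poly_K$. It is monoidal under $\otimes_D$, and we put
\[ \fZ(K)=\hom_{\Op(K)}(D,D). \]
By Morita theory, the objects of $\Op(K)$ are the colimit preserving endofunctors of the categories $\Mod(DA)$ which commute coherently with base change. Such a family extends uniquely from polynomial algebras to all $K$--algebras, because $A\mapsto\Mod(DA)$ preserves sifted colimits. So this is the notion used in the introduction. Evaluation at $A=K$ gives a map $\fZ(K)\to\THH^*(DK)$.

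We can compute every center inside $\Op(\mZ)$. Let $u\colon\Poly_\mZ\to\Poly_K$ be extension of scalars. Let $D_K=u^*D$, so that $D_K(A)=D(K\otimes A)$, and similarly $E_K=u^*E$. Since $u$ preserves finite coproducts, left Kan extension $u_!$ is symmetric monoidal for the objectwise smash product. Moreover $u_!D\simeq D$, because $DA\simeq A\otimes_\mZ D\mZ$ and every ring is the homotopy colimit of the polynomial rings mapping to it. So restriction along $u$ is an equivalence
\begin{equation}\label{ground ring}
\fZ(K)\ \simeq\ \hom_{\Op(\mZ)}(D,D_K).
\end{equation}

\section{Strict polynomial functors}\label{functors}

In this section and the next, $R$ is $\mZ$ or a field, and $\cL$ denotes the natural bimodules on $\Poly_R$.

\para{The category $\cF$}
Let $\cJ$ be the category of pairs $(A,V)$, where $A\in\Poly_R$ and $V$ is a finitely generated free $A$--module. A morphism is an algebra map together with a semilinear map. Let $\cF$ be the $\infty$--category of those $\cO$--modules $X$ in $\Fun(\cJ,\Sp)$ for which the maps $A'\otimes_AX(A,V)\to X(A',A'\otimes_AV)$ are equivalences. Polynomial algebras are flat over $R$, so objectwise truncation defines a $t$--structure on $\cF$. The heart consists of the direct sums of homogeneous strict polynomial functors over $R$. We write $I$ for the functor $(A,V)\mapsto V$.

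A natural bimodule $X$ gives the object $(A,V)\mapsto X(A)\otimes_AV$ of $\cF$. This identifies $\cL$ with the full subcategory of objects which are additive in $V$. Indeed, a colimit preserving functor on $\Mod(A)$ is the same as an additive functor on finitely generated free modules, and the mapping spectra in $\cL$ and $\cF$ are the ends, over the maps $A\to A'$, of the mapping spectra of such functors.

\begin{lemma}\label{Yoneda}
Let $U$ be a finitely generated free $R$--module and $C\in\Mod(R)$. For every $X\in\cF$, evaluation at the identity of $U$ is an equivalence
\[ \hom_\cF\big(X,\ C\otimes_R\Sym(I\otimes_RU^*)\big)\ \simeq\ \hom_R(X(R,U),C). \]
\end{lemma}
\begin{proof}
The functor $\sigma\colon\Poly_R\to\cJ$ with $\sigma(A)=(A,A\otimes_RU)$ has the left adjoint $\lambda(A,V)=\Sym_A(V\otimes_RU^*)$. So $\sigma^*$ is left adjoint to $\lambda^*$, and the left hand side is $\hom_\cO(\sigma^*X,C\otimes_R\cO)$. Now use that $\sigma^*X\simeq X(R,U)\otimes_R\cO$ and that $R$ is initial in $\Poly_R$.
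\end{proof}

We say that $X\in\cF$ has \emph{weight $n$} if its homotopy objects are homogeneous of degree $n$.

\begin{lemma}\label{weights}
\textup{(a)} Every $X\in\cF$ is naturally a sum $\bigoplus_{n\geq0}X_n$ with $X_n$ of weight $n$, and $\hom(X,Y)\simeq\prod_n\hom(X_n,Y_n)$.

\textup{(b)} The functor $C\mapsto C\otimes_RI$ identifies $\Mod(R)$ with the objects of weight one.

\textup{(c)} A natural bimodule has no summand of weight zero. The tensor product of natural bimodules of weights $n$ and $n'$ has weight $nn'$.
\end{lemma}
\begin{proof}
(a) The morphism $(A,V)\to(A[t],V[t])$ given by $v\mapsto tv$ induces a natural map $X\to X[t]=\bigoplus_nX\cdot t^n$. Let $e_n\colon X\to X$ be its components. On homotopy objects, $e_n$ is the projection to the part of degree $n$. Comparing the scalings by $s$, $t$ and $st$ over $A[s,t]$ shows that $e_ne_{n'}$ is null-homotopic for $n\neq n'$. Let $X_n$ be the telescope of $e_n$. The composite $X\to\bigoplus_n X\cdot t^n\to\bigoplus_n X_n$ is an equivalence. The natural map $e_n$ is invertible on $X_n$ and null on $\bigoplus_{n'\neq n}Y_{n'}$. So there are no maps between these objects, in any degree.

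(b) This follows from Lemma \ref{Yoneda} with $U=R$, since a strict polynomial functor of degree one is determined by its value at $R$.

(c) Functors of degree zero are constant, which gives the first claim. If $X$ has weight $n$, then right multiplication by $a$ on $\pi_*X(A)$ is left multiplication by $a^n$. Let $X'$ have weight $n'$ and take $A=R[t]$. The K\"unneth spectral sequence has finitely many columns, so the difference between right multiplication by $t$ and left multiplication by $t^{nn'}$ is nilpotent on $\pi_*(X\otimes X')(A)$. On the summand of weight $e$ this difference is $t^e-t^{nn'}$, which is injective for $e\neq nn'$. So these summands vanish.
\end{proof}

The parts of weight $n$ in $E$, $T$ and $D$ are $P^1S^n$, $S^n$ and $P_1S^n$. In particular $E_1=D_1=\cO$.

\begin{lemma}\label{connectivity}
For every $n$ there is a constant $c$ with the following property. If $X$ and $Y$ have weight $n$, $X$ lies in degrees $\leq a$ and $Y$ lies in degrees $\geq b$, then $\hom(X,Y)$ lies in degrees $\geq b-a-c$.
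\end{lemma}
\begin{proof}
The strict polynomial functors of degree $n$ are the modules over the Schur algebra $S_R(n,n)$ \cite{FS,Krause}. This algebra has finite global dimension \cite{AB}, say $d$. Every such functor embeds into one of the form $C\otimes_R S^n(I\otimes_R U^*)$ with $C$ an injective $R$--module. So it has a resolution of length at most $d$ by summands of these. By Lemmas \ref{Yoneda} and \ref{weights}, maps from an object of the heart into such a summand form a discrete spectrum. Hence $\hom(X,Y)$ lies in degrees $[-d,0]$ when $X$ and $Y$ are in the heart. In general $X$ is the colimit of its connective covers and $Y$ is the limit of its Postnikov tower. Each of the two limits costs at most one degree, so $c=d+2$ works.
\end{proof}

A functor is \emph{diagonalizable} if it has the form $V\mapsto X'(V,V)$, where $X'$ vanishes as soon as one of its two arguments does. Pirashvili's lemma \cite{Pira} says that the mapping spectrum from a diagonalizable functor to an additive one, and the one in the other direction, is trivial. The proof uses only that direct sum and diagonal are adjoint on both sides, so it applies in $\cF$.

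\begin{lemma}\label{key}
Let $X$ be a natural bimodule and $C$ a bounded complex of $R$--modules.

\textup{(a)} The action of $ER$ on $1\in R$ induces an equivalence
\[ \hom(X,C\otimes_RE)\longrightarrow\hom_R(X(R),C). \]

\textup{(b)} If $X$ is bounded above, then $\hom(X,C\otimes_RE)\to\hom(X,C\otimes_RD)$ is an equivalence.

\textup{(c)} If $X$ is bounded below, then $\hom(D^{\otimes s},X)\to\hom(E^{\otimes s},X)$ is an equivalence for all $s\geq0$.
\end{lemma}
\begin{proof}
Let $G$ be a strict polynomial functor of degree $n\geq1$ with free values. For $m\in\mZ$ put $G^{(m)}=\Sigma^{-m}G\Sigma^m$. Then $P^1G$ is the limit and $P_1G$ is the colimit of the sequence
\[ \cdots\to G^{(-1)}\to G\to G^{(1)}\to\cdots . \]
By the description in \ref{range}, the cofibre of each of these maps is a finite extension of shifts of higher cross effects. These are diagonalizable. So all the maps induce equivalences on $\hom(X,C\otimes_R-)$ and on $\hom(-,X)$. Passing to the limit gives, for all $X\in\cL$,
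\begin{equation}\label{formal}
\hom(X,C\otimes_RP^1G)\simeq\hom(X,C\otimes_RG),\qquad \hom(P_1G,X)\simeq\hom(G,X).
\end{equation}

The remaining two comparisons need the bounds. For $m\geq0$ the cofibre of $G^{(m)}\to P_1G$ lies in degrees $>m$. Suppose that $X$ is bounded above. By Lemma \ref{connectivity}, the cofibre of the map
\[ \hom(X,C\otimes_RG)\simeq\hom(X,C\otimes_RG^{(m)})\ \longrightarrow\ \hom(X,C\otimes_RP_1G) \]
becomes arbitrarily highly connected as $m$ grows. It does not depend on $m$, so it is trivial. Similarly, the cofibre of $P^1G\to G^{(-m)}$ lies in degrees $\leq-m$. So if $X$ is bounded below, Lemma \ref{connectivity} shows that $\hom(G,X)\to\hom(P^1G,X)$ is an equivalence.

By Lemma \ref{weights} we may treat one weight at a time. Taking $G=S^n$ proves (b). Taking for $G$ the part of weight $n$ in $T^{\circ s}$ proves (c), by Lemma \ref{chain rule}. For (a), we use \eqref{formal} and $X_0=0$ to get
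\[ \hom(X,C\otimes_RE)\simeq\hom(X,C\otimes_RT)\simeq\hom(X,C\otimes_R\Sym), \]
and we apply Lemma \ref{Yoneda} with $U=R$. The evaluation map in that lemma restricts to the map $T(R)=xR[x]\to R$ with $x\mapsto1$. This is the structure map of the $T$--algebra $R$.
\end{proof}

\section{The comparison functor}\label{comparison}

\begin{construction}
Let $\cL^t\subset\cL$ be the localizing subcategory generated by the objects which are bounded above. Let $\Gamma\colon\cL\to\cL^t$ be right adjoint to the inclusion. Since $R$ has global dimension at most one, $\cL^t$ is closed under tensor products. It contains $E$. So for every $E$--bimodule $M$, the counit $\Gamma M\to M$ is a map of $E$--bimodules, and it is the universal one from a bimodule in $\cL^t$.

We regard an operation $M\in\Op(R)$ as an $E$--bimodule along $E\to D$, and we define a left $ER$--module
\[ \Theta M\ =\ (\Gamma M)(R)\otimes_{ER}R . \]
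The functor $\Theta$ is exact.

We call $M$ \emph{elementary} if the action map $M_1\otimes D\to M$ is an equivalence and $C=M_1(R)$ is a bounded complex. In this case Lemma \ref{key}\,(b) shows that
\[ \Gamma M\ \simeq\ M_1\otimes E\ \simeq\ C\otimes_RE \]
as an $\cO$--$E$--bimodule. So the underlying $R$--module of $\Theta M$ is $C$. By Lemma \ref{key}\,(a), the evaluation map
\begin{equation}\label{evaluation}
\hom_\cL(X,\Gamma M)\ \longrightarrow\ \hom_R(X(R),\Theta M)
\end{equation}
is an equivalence for every natural bimodule $X$.

The operation $D$ is elementary, with $\Gamma D=E$ and $\Theta D=R$. If $R=\mZ$, then $D_K$ is elementary and $\Gamma D_K=E_K$. The module $\Theta D_K$ is $K$, with the action that comes from its ring structure.
\end{construction}

\begin{theorem}\label{faithful}
Let $M'$ and $M$ be elementary operations over $R$, and suppose that $M'_1(R)$ is perfect. Then
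\[ \Theta\colon\ \hom_{\Op(R)}(M',M)\ \longrightarrow\ \hom_{ER}(\Theta M',\Theta M) \]
is an equivalence.
\end{theorem}
\begin{proof}
The map is the composite
\[ \hom_{D\text{-}D}(M',M)\to\hom_{E\text{-}E}(\Gamma M',M)\simeq\hom_{E\text{-}E}(\Gamma M',\Gamma M)\to\hom_{ER}(\Theta M',\Theta M). \]

We resolve $M'$ and $\Gamma M'$ by their two-sided bar constructions relative to $\cO$. This writes the first map as a limit, over $([a],[b])\in\Delta\times\Delta$, of the maps
\[ \hom_\cL\big(D^{\otimes a}\otimes M'_1\otimes D^{\otimes(b+1)},M\big)\ \longrightarrow\ \hom_\cL\big(E^{\otimes a}\otimes M'_1\otimes E^{\otimes(b+1)},M\big). \]
The object $M$ is bounded below, and $M_1'$ lies in the thick subcategory generated by $\cO$. So these maps are equivalences by Lemma \ref{key}\,(c).

The last map is defined for any $E$--bimodule in place of $\Gamma M'$, and both of its sides take colimits to limits. So it suffices to check it on the free bimodules $E\otimes X\otimes E$. There it is the equivalence \eqref{evaluation}.
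\end{proof}

Together with \eqref{ground ring} this gives

\begin{corollary}\label{formula}
There is an equivalence $\fZ(K)\simeq\hom_{E\mZ}(\mZ,K)$, natural in the commutative ring $K$ and compatible with the unit maps from $\mS$.
\end{corollary}

\section{Artin--Schreier theory}\label{AS}

We now compute the right hand side of Corollary \ref{formula}. For a spectrum $Y$ we write $A^Y$ for the function spectrum, which is a left $EA$--module.

The natural map $v\mapsto v^p$ from an $\mF_p$--vector space $V$ to $T(V)$ lifts to an element $F\in\pi_0E\mF_p$ of weight $p$. On a connective $T$--algebra over $\mF_p$ it acts as the $p$--th power on $\pi_0$. It acts as zero on $\pi_1$, because $\pi_1S^p(\Sigma\mF_p)=0$. For an $E\mF_p$--module $N$ we write $N^{F=1}$ for the fibre of $F-1\colon N\to N$.

The next lemma is a form of the theorem of Priddy \cite{Priddy} and Breen \cite{Breen} that $\pi_*E\mF_p$ is the Steenrod algebra with $P^0$ replaced by $F$. We include a proof.

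\begin{lemma}\label{Steenrod}
There is a cofibre sequence of left $E\mF_p$--modules
\[ E\mF_p\ \xrightarrow{\ \cdot(F-1)\ }\ E\mF_p\ \longrightarrow\ \mF_p^{H\mF_p} \]
in which the second map sends $1$ to the identity class $\iota$. Hence $\hom_{E\mF_p}(\mF_p^{H\mF_p},N)\simeq N^{F=1}$ for every module $N$.
\end{lemma}
\begin{proof}
We consider reduced functors $G$ on finite dimensional $\mF_p$--vector spaces. By \ref{range}, each homotopy group of $P^1G(\mF_p)$ is a homotopy group of $G(\Omega^m\mF_p)$, for an $m$ which does not depend on $G$. So $P^1$ takes short exact sequences to cofibre sequences, commutes with filtered colimits, and kills diagonalizable functors.

Let $\Fn(V)$ be the algebra of functions $V^*\to\mF_p$ which vanish at $0$. Then $\Fn(\Omega^m\mF_p)$ is the reduced cochain algebra of $K(\mF_p,m)$. So $P^1\Fn(\mF_p)=\mF_p^{H\mF_p}$, and the evaluation map $T\to\Fn$ induces the action on $\iota$. Let $\wp\colon T(V)\to T(V)$ be the algebra map with $\wp(v)=v^p-v$. It is injective, its image maps to zero in $\Fn(V)$, and it induces right multiplication by $F-1$ on $E\mF_p$.

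We claim that $P^1$ takes $T/\wp T\to\Fn$ to an equivalence. Filter both sides by polynomial degree. The map of $n$--th subquotients is
\[ S^n/F(S^{n/p})\ \longrightarrow\ \bar S^n . \]
Here $\bar S^*$ is the quotient of the symmetric algebra by the ideal generated by all $v^p$, and $F(S^{n/p})=0$ if $p$ does not divide $n$. The Koszul complex is a finite resolution of $\bar S^n$ with terms $S^{n-pi}\otimes\Lambda^i$. If $p$ does not divide $n$, its terms with $i>0$ are diagonalizable. If $n=pa$, we divide out the exact subcomplex with terms $F(S^{a-i})\otimes\Lambda^i$. The result is a resolution which starts with $S^n/F(S^a)$ and whose other terms are diagonalizable or zero. This proves the claim.

So the sequence in the lemma is a cofibre sequence of spectra. Since $F$ raises the weight, the first map is injective on homotopy groups, and the sequence of homotopy groups is short exact. Both maps are module maps, and their composite is null as a module map because $(F-1)\iota=0$. Any null-homotopy makes this a cofibre sequence of modules.
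\end{proof}

\para{A tower for the sphere}\label{tower}
Let $Y_i=\tau_{\leq i}(\mS/p^{i+1})$ for $i\geq0$. These are $p$--finite spectra which form a tower under $\mS$ with limit $\mS_p$. We have $Y_0=H\mF_p$, and the fibre of $Y_{i+1}\to Y_i$ is connective. The truncations do not affect cohomology in the colimit, so that
\begin{equation}\label{colimits}
\colim_i\,\mZ^{Y_i}\simeq\colim_i\,\mZ^{\mS/p^{i}}\qquad\text{and}\qquad\colim_i\,\mF_p^{Y_i}\simeq\mF_p .
\end{equation}
For a $p$--finite spectrum $Y$ let $\Cet(K;Y)$ be the derived global sections of the constant \'etale sheaf $Y$ on $\operatorname{Spec}K$. The $p$--adic \'etale cohomotopy of $K$ is
\[ \Cet(K;\mS_p)=\lim_i\,\Cet(K;Y_i). \]

\begin{theorem}\label{center}
For every commutative ring $K$ and every prime $p$ there is an equivalence $\fZ(K)^\wedge_p\simeq\Cet(K/p;\mS_p)$, compatible with the unit maps. Moreover, the square
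\[\xymatrix{\fZ(K)\ar[r]\ar[d] & \prod_p \fZ(K)^\wedge_p\ar[d]\\ K\ar[r] & \prod_p K^\wedge_p}\]
is homotopy cartesian.
\end{theorem}
\begin{proof}
We use Corollary \ref{formula} throughout.

\smallskip\noindent
\textbf{Step 1. Algebras over $\mF_p$.} Let $Y$ be $p$--finite. The functor $K\mapsto\hom_{E\mF_p}(\mF_p^Y,K)$ is an \'etale sheaf on $\mF_p$--algebras, and it receives a natural map from the constant functor $Y$. So we get a map
\[ \Cet(K;Y)\ \longrightarrow\ \hom_{E\mF_p}(\mF_p^Y,K) \]
of exact functors of $Y$. For $Y=H\mF_p$ it is an equivalence, by Lemma \ref{Steenrod} and the Artin--Schreier sequence. Hence it is an equivalence for all $p$--finite $Y$.

\smallskip\noindent
\textbf{Step 2. Reduction modulo $p$.} By \eqref{base change}, we have $\hom_{E\mZ}(\mZ^Y,N)\simeq\hom_{E\mF_p}(\mF_p^Y,N)$ for every $E\mF_p$--module $N$. We claim that for every ring $K$ the map
\[ \hom_{E\mZ}(\mZ^Y,K)\ \longrightarrow\ \hom_{E\mZ}(\mZ^Y,K/p) \]
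is an equivalence. We may assume that $Y=H\mF_p$. The module $\mZ^Y$ is killed by $p$, so we may replace $K$ by its completion $\lim_n K\otimes\mZ/p^n$.

For $n\geq1$, the fibre of $K\otimes\mZ/p^{n+1}\to K\otimes\mZ/p^n$ is the non-unital derived $\mF_p$--algebra $N=K\otimes(p^n\mZ/p^{n+1}\mZ)$. It lies in degrees $0$ and $1$, and the multiplication on $\pi_0N$ is zero. So $F$ acts as zero on $\pi_*N$, and $N^{F=1}$ is trivial. In the same way $F$ acts as zero on $\pi_1(K\otimes\mF_p)$, so that $(K\otimes\mF_p)^{F=1}\simeq(K/p)^{F=1}$. The claim follows from Lemma \ref{Steenrod}.

\smallskip\noindent
\textbf{Step 3. Completion.} By \eqref{colimits} and the first two steps,
\[ \fZ(K)^\wedge_p\simeq\lim_i\,\hom_{E\mZ}(\mZ^{\mS/p^i},K)\simeq\lim_i\,\hom_{E\mZ}(\mZ^{Y_i},K)\simeq\lim_i\,\Cet(K/p;Y_i). \]

\smallskip\noindent
\textbf{Step 4. The square.} The map $\fZ(K)\to K$ is evaluation at $1$. Its fibre is $\hom_{E\mZ}(Q,K)$, where $Q$ is the cofibre of the action map $E\mZ\to\mZ$. Multiplication by $n!$ on $S^n$ factors through $I^{\otimes n}$, which is diagonalizable for $n\geq2$. So $Q$ is rationally trivial. Hence the fibre is the product of its $p$--completions, which means that the square is homotopy cartesian.
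\end{proof}

\begin{example}\label{examples}
If $K$ is a $\mQ$--algebra, then $\fZ(K)\simeq K$. If $K$ is an $\mF_p$--algebra, then $\fZ(K)\simeq\Cet(K;\mS_p)$. So the unit map $\mS_p\to\fZ(k)$ is an equivalence for an algebraically closed field $k$ of characteristic $p$. For a finite field we get $\mS_p\vee\Sigma^{-1}\mS_p$.

For $K=\mZ$ we compare the square with the homotopy cartesian square formed by $\mS$, $\mZ$ and their completions. Every map $\Sigma^{-1}\mS_p\to H\mZ_p$ is null, so
\[ \fZ(\mZ)\ \simeq\ \mS\vee\Sigma^{-1}\textstyle\prod_p\mS_p , \]
where the first summand is included by the unit map.
\end{example}

\section{Operations with adjoints}\label{adjoints}

In this section $R=k$ is an algebraically closed field of characteristic $p$. The functor $X\mapsto D\sm X$ from spectra to $\Op(k)$ is monoidal. It inverts mod $p$ equivalences, so it is a monoidal functor on $p$--complete spectra. Adjoints of operations are the same as duals in the monoidal category $\Op(k)$.

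\begin{theorem}\label{main}
The functor $X\mapsto D\sm X$ is a monoidal equivalence from the $\infty$--category of finite $p$--complete spectra to the full subcategory of objects of $\Op(k)$ which have a left and a right dual.
\end{theorem}
\begin{proof}
By Example \ref{examples}, the functor identifies finite $p$--complete spectra with the thick subcategory generated by $D$. Every object of that subcategory has both duals. Conversely, let $M$ have both duals.

\smallskip\noindent
\textbf{Step 1. $M$ is generated in weight one on both sides.} By Lemma \ref{weights}, taking the part of weight one is a monoidal functor $\Op(k)\to\Mod(k)$. So $M_1(k)$ is a perfect complex.

Let $M^*$ be the dual for which $M^*\otimes_D-$ is right adjoint to $M\otimes_D-$ on left $D$--modules in $\cL$. Let $X$ be the cofibre of the action map $D\otimes M_1\to M$, so that $X_1=0$. Then $M^*\otimes_DX$ has no part of weight one either. Hence
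\[ \hom_D(M,X)\simeq\hom_\cL(\cO,M^*\otimes_DX)\simeq0 . \]
So the map $M\to X$ is null, and $\Omega X$ is a retract of $D\otimes M_1$. But $\hom_D(D\otimes M_1,X)\simeq\hom_\cL(M_1,X)$ is trivial, so $X=0$. Thus $D\otimes M_1\simeq M$. The same argument with the other dual gives $M_1\otimes D\simeq M$. In particular, $M$ is elementary.

\smallskip\noindent
\textbf{Step 2. $F$ is bijective on $\pi_*\Theta M$.} Let $\cO^{(1)}$ be the natural bimodule $\cO$ with its right action twisted by the Frobenius. The natural map $v\mapsto v^p$ is a morphism $\cO^{(1)}\to E$ which sends $1$ to $F$. By \eqref{evaluation}, it is a basis of $\pi_*\hom_\cL(\cO^{(1)},E)\cong k$.

Choose a homogeneous basis $c_1,\dots,c_r$ of $\pi_*M_1(k)=\pi_*\Theta M$. By Step 1 we have $\Gamma M\simeq E\otimes M_1$. This is a sum of shifts of $E$, indexed by the $c_i$. So the elements $F\otimes c_i$ form a $k$--basis of $\pi_*\hom_\cL(\cO^{(1)},\Gamma M)$. The $k$--linear equivalence \eqref{evaluation} takes them to the elements $Fc_i$ of $\pi_*\Theta M$. So the Frobenius semilinear map $F$ takes a basis to a basis. Since $k$ is perfect, it is bijective.

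\smallskip\noindent
\textbf{Step 3. Attaching cells.} Consider the class of elementary operations $M$ for which $\pi_*\Theta M$ is finite dimensional with bijective $F$. It contains $D$ and is closed under shifts and cofibres. We show by induction on the dimension of $\pi_*\Theta M$ that each of its members lies in the thick subcategory generated by $D$. If the dimension is zero, then $M_1=0$ and $M=0$.

Otherwise let $N=\Theta M$, and let $d$ be the lowest degree with $\pi_dN\neq0$. By Lang's theorem, $F-1$ is surjective on $\pi_*N$ and its kernel spans $\pi_*N$ over $k$. So $N^{F=1}$ lies in degrees $\geq d$, and its group $\pi_d$ contains an element $x$ which is non-zero in $\pi_dN$. By Lemma \ref{Steenrod}, the spectrum $\hom_{E\mF_p}(\mF_p^Y,N)$ lies in degrees $\geq d$ for every connective $p$--finite $Y$. By \eqref{base change} and \eqref{colimits},
\[ \hom_{Ek}(k,N)\ \simeq\ \lim_i\,\hom_{E\mF_p}(\mF_p^{Y_i},N). \]
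The first stage of this tower is $N^{F=1}$, and all fibres lie in degrees $\geq d$ by \ref{tower}. So all its maps are surjective on $\pi_d$. Hence there is a module map $\Sigma^dk\to N$ which sends $1$ to $x$.

By Theorem \ref{faithful} this map comes from a morphism of operations $\Sigma^dD\to M$. The cofibre belongs to our class, and its dimension is smaller by one. This completes the induction.
\end{proof}

An invertible finite $p$--complete spectrum is a sphere, so we obtain

\begin{corollary}
Every invertible operation over $k$ is a suspension. The space of invertible operations is $\mZ\times BGL_1(\mS_p)$.
\end{corollary}

\section{Splitting topological Hochschild cohomology}\label{split}

For a single ring there is no analog of Lemma \ref{connectivity}, since ordinary functor categories have infinite global dimension. We replace it by the following theorem of Schwede \cite[Thm.~12.1]{Sch04}. In the category of reduced functors from finitely generated free abelian groups to abelian groups, the map
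\begin{equation}\label{Schwede}
\Ext^*(I,A\otimes S^n)\ \longrightarrow\ \mathbb E\mathrm{xt}^*(I,Q(A\otimes S^n))
\end{equation}
is an isomorphism for every abelian group $A$ and all $n\geq1$. Here $Q$ is MacLane's cubical construction, which is a model for $P_1$ \cite[8.9]{Sch04}.

\begin{lemma}\label{Tate}
Let $B$ be a commutative ring and $X$ a $\mZ\sm\mZ$--module which is bounded above. For all $n\geq1$ the map
\[ \hom_{\mZ\sm\mZ}(X,(EB)_n)\ \longrightarrow\ \hom_{\mZ\sm\mZ}(X,(DB)_n) \]
is an equivalence.
\end{lemma}
\begin{proof}
The module $X$ is the colimit of its connective covers, and $\pi_0(\mZ\sm\mZ)=\mZ$. So $X$ lies in the localizing subcategory generated by the bimodule $\mZ$, and we may assume that $X=\mZ$. Bimodules over $\mZ$ are the additive functors from finitely generated free abelian groups to $\Mod(\mZ)$. In these terms our map is the composite
\[ \hom(I,P^1G)\ \longrightarrow\ \hom(I,G)\ \longrightarrow\ \hom(I,P_1G) \]
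for $G=B\otimes S^n$. The first map is an equivalence by Pirashvili's lemma and passage to the limit, as in \eqref{formal}. The second is an equivalence by \eqref{Schwede}.
\end{proof}

\begin{theorem}\label{splitting}
For every commutative ring $B$, the map $\fZ(B)\to\THH^*(DB)$ has a retraction in the category of spectra.
\end{theorem}
\begin{proof}
We work over $R=\mZ$, and we use gradings by the multiplicative group of positive rational numbers. Consider the graded objects of $\cL$ whose $n$--th term has weight $n$, and is zero if $n$ is not an integer. By Lemma \ref{weights}, direct sum is a monoidal equivalence from these to $\cL$. So evaluation at $\mZ$ lifts to a monoidal functor from $\cL$ to graded $\mZ$--bimodules. In particular $E\mZ$ is a graded ring spectrum, and $EB\to DB$ is a map of graded $E\mZ$--bimodules.

For a graded bimodule $N$ let $\THH^*_{\rm gr}(E\mZ;N)$ be the spectrum of graded bimodule maps $E\mZ\to N$. The ungraded maps $E\mZ\to N$ are the graded maps from $E\mZ$ to the sum of all regradings of $N$. So projection to one summand gives a retraction
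\[ \rho\colon\ \THH^*(E\mZ;N)\ \longrightarrow\ \THH^*_{\rm gr}(E\mZ;N) \]
of the forgetful map.

We have a commutative diagram
\[\xymatrix@C=8mm{
\fZ(B)\ar[r]^-{\simeq}\ar[d] & \hom_{E\text{-}E}(E,D_B)\ar[d] & \hom_{E\text{-}E}(E,E_B)\ar[l]_-{\simeq}\ar[d]\ar[dr]^-{\simeq}\\
\THH^*(DB)\ar[r]^-{\alpha} & \THH^*_{\rm gr}(E\mZ;DB) & \THH^*_{\rm gr}(E\mZ;EB)\ar[l]_-{\beta}\ar[r]^-{\gamma} & \hom_{E\mZ}(\mZ,B).
}\]
The three marked equivalences are those of \eqref{ground ring} and of the proof of Theorem \ref{faithful}. The vertical maps are evaluations. The map $\alpha$ is restriction along $E\mZ\to D\mZ\to DB$, followed by $\rho$. The map $\gamma$ forgets the grading and applies $-\otimes_{E\mZ}\mZ$.

By the bar resolution, $\beta$ is a limit over $[s]\in\Delta$ of the maps
\[ \prod_n\hom_{\mZ\sm\mZ}\big((E\mZ^{\otimes s})_n,(EB)_n\big)\ \longrightarrow\ \prod_n\hom_{\mZ\sm\mZ}\big((E\mZ^{\otimes s})_n,(DB)_n\big), \]
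where the tensor powers are taken over $\mZ$. These powers are bounded above, so $\beta$ is an equivalence by Lemma \ref{Tate}. The diagram shows that $\gamma\beta^{-1}\alpha$ restricts to an equivalence on $\fZ(B)$.
\end{proof}

\section{Perspectives}\label{perspectives}

We first apply Theorem \ref{splitting} to the multiplicative structure of $DB$.

\begin{corollary}\label{no algebra}
Let $B$ be a commutative ring in which the prime $p$ is not invertible.

\textup{(a)} The functor $X\mapsto DB\sm X$, from the homotopy category of finite spectra to that of $DB$--bimodules, is injective on morphism groups localized at $p$.

\textup{(b)} If $DB$ is equivalent to an algebra over a commutative ring spectrum $\Lambda$, then the unit map $\mS_p\to\Lambda^\wedge_p$ has a retraction. For $B=\mZ$, already the unit map $\mS\to\Lambda$ has a retraction.
\end{corollary}
\begin{proof}
Choose a map from $B$ to an algebraically closed field $k$ of characteristic $p$. Theorem \ref{splitting}, Corollary \ref{formula} and Example \ref{examples} give maps
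\[ \mS\to\THH^*(DB)\to\fZ(B)\to\fZ(k)\simeq\mS_p \]
whose composite is the completion map. For finite spectra $X$ and $X'$, the spectrum of bimodule maps $DB\sm X\to DB\sm X'$ is $\THH^*(DB)\sm\hom(X,X')$. This proves (a). A $\Lambda$--algebra structure factors the first map through $\Lambda$, which proves (b). For $B=\mZ$ we use the projection $\fZ(\mZ)\to\mS$ of Example \ref{examples} instead.
\end{proof}

\para{Formal groups}
A ring map $H\mZ\to DB$ is an action of the integers on the free $DB$--module of rank one. By \cite{Sch04}, these actions are classified by formal group laws. Corollary \ref{no algebra} shows how far they are from extending to all modules: a ring spectrum that acts coherently on the whole category has to contain every $p$--primary stable stem, for each prime $p$ which is not invertible in $B$.

\para{Ordinary modules}
If we replace $DA$ by $A$ in the definition of $\fZ(K)$, the result is just $K$, by Lemma \ref{weights}\,(b). So the sphere spectrum is contributed by the terms of higher weight in $DA$, that is, by the stable derived functors of the symmetric powers.

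\para{Two questions}
We have not determined the complement of $\fZ(B)$ in $\THH^*(DB)$. It consists of endomorphisms which do not extend naturally to all $B$--algebras, and it would be interesting to know it for $B=\bar\mF_p$.

Our results concern coherent natural transformations, and they do not show that a given stable stem acts non-trivially on some individual $DB$--module. We do not know whether there is a ring $B$ and a $DB$--module with endomorphism spectrum $\mS_p$.

\end{document}
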